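\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\halpha}{\hat{\alpha}}
\newcommand{\Mloc}{M_{\mathrm{loc}}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\id{\operatorname{id}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\dist{\operatorname{dist}}
\newcommand\inpr[2]{\langle{#1,#2}\rangle}

\title{Strictly outer compact group actions on C$^*$-algebras are quasi-product}
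\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Izumi proved that a faithful minimal action of a second countable compact group $G$ on a separable C$^*$-algebra $A$ is quasi-product if its fixed point algebra is simple. We give a necessary and sufficient condition with no assumption on ideals. A faithful action is quasi-product if and only if the fixed point algebra has trivial commutant in the injective envelope of $A$, and if and only if $A$ has trivial commutant in the local multiplier algebra of $A\rtimes G$. The proof rests on an extension of Kishimoto's theorem on outer automorphisms to arbitrary C$^*$-correspondences over separable prime C$^*$-algebras, with no finite index assumption. We also construct a faithful minimal action on a UHF algebra that has a prime fixed point algebra and is not quasi-product. Thus ``simple'' cannot be replaced by ``prime'' in Izumi's theorem.
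\end{abstract}

\section{Introduction}
For a compact group acting on a factor, minimality is equivalent to strict outerness, that is, to the triviality of the commutant of the factor in the crossed product (see \cite{V01}). For C$^*$-algebras, the part of minimal actions is played by the quasi-product actions of Bratteli, Elliott, Evans and Kishimoto \cite{BEEK89}, \cite{BEK93}. A faithful action $\alpha$ of a compact group $G$ on a separable C$^*$-algebra $A$ is quasi-product when some faithful irreducible representation of $A$ remains irreducible on the fixed point algebra $A^\alpha$. This has many equivalent forms \cite[Theorem 1]{BEK93}, and it leads to a Galois correspondence when $A^\alpha$ is simple \cite{Mu24}.

A quasi-product action is minimal, meaning that $M(A)\cap (A^\alpha)'=\C$, and its fixed point algebra is prime. Izumi \cite[Theorem 1.1]{I24} proved that, conversely, a faithful minimal action is quasi-product when $A^\alpha$ is simple. Simplicity is not a necessary condition, so one wants a relative commutant criterion covering all quasi-product actions. Our main result provides two. We write $\cI(A)$ for the injective envelope and $\Mloc(A)$ for the local multiplier algebra.

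\begin{theorem}\label{main1}
Let $\alpha$ be a faithful action of a second countable compact group $G$ on a separable C$^*$-algebra $A$. The following conditions are equivalent.
\begin{itemize}
\item[$(1)$] $\alpha$ is quasi-product.
\item[$(2)$] $\cI(A)\cap (A^\alpha)'=\C$.
\item[$(3)$] $\alpha$ is strictly outer: $\Mloc(A\rtimes_\alpha G)\cap A'=\C$.
\item[$(4)$] There is a covariant representation $(\Pi,U)$ such that $\Pi$ is irreducible and $\Pi\times U$ is faithful on $A\rtimes_\alpha G$.
\end{itemize}
\end{theorem}

The main point is that (2) and (3) are sufficient. Under Izumi's hypotheses the crossed product is simple, so its local multipliers are ordinary multipliers, and (3) follows at once from minimality (Corollary \ref{Izumi}). Criteria in terms of local multipliers go back to \cite[Theorem 1]{BEEK89} for abelian groups. The term strictly outer for (3) is due to Peligrad \cite{Pel24}, who characterized this condition for finite groups acting on prime C$^*$-algebras.

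As explained in \cite{BEK93} and \cite{I24}, the difficulty for non-abelian $G$ is to prove that the dual endomorphisms are properly outer. For automorphisms of simple C$^*$-algebras, outerness implies proper outerness by Kishimoto's theorem \cite[Lemma 1.1]{K81}; see \cite[Theorem 6.6]{OP82} for non-simple algebras and \cite{KM18}, \cite{KM26} for Hilbert bimodules with two inner products. For finite index endomorphisms of simple C$^*$-algebras, Izumi treated the finite depth case \cite[Theorem 7.5]{I02} and the purely infinite case \cite{I24}, and Hern\'andez Palomares and Mukohara \cite{HM25} settled the general case. For separable algebras we remove both the finite index and the simplicity assumptions. The module $\Mloc(X)$ below is defined in Section 2.3.

\begin{theorem}\label{main2}
Let $X$ be any C$^*$-correspondence over a separable prime C$^*$-algebra $B$. Then $X$ is properly outer if and only if $\Mloc(X)$ has no non-zero central vector.

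In particular, a non-degenerate endomorphism $\rho$ of a separable simple C$^*$-algebra $B$ is properly outer if and only if there is no isometry $v\in M(B)$ with $vb=\rho(b)v$ for all $b\in B$.
\end{theorem}

It is natural to hope that $\cI(A)$ in Theorem \ref{main1} can be replaced by $\Mloc(A)$ when $A$ and $A^\alpha$ are prime, as it can for finite abelian groups \cite[Theorem 14]{Pel24}. For simple $A$, this would say that Izumi's theorem holds with ``prime'' in place of ``simple''. We show that this is false, even when $\Mloc(A)=A$.

\begin{theorem}\label{main3}
There is a faithful product type action $\alpha$ of a second countable profinite group on a UHF algebra $A$ such that $A\cap(A^\alpha)'=\C$ and $A^\alpha$ is prime, but $\alpha$ is not quasi-product.
\end{theorem}

Section 2 fixes definitions and records an elementary fact about pure states. In Section 3 we show that, in a generic irreducible representation, every intertwiner associated with a correspondence is a local multiplier, and we deduce Theorem \ref{main2}. The argument combines semicontinuity with averaging over a partition of unity, a strategy familiar from the work of Elliott \cite{E76} and Pedersen \cite{P78} on automorphisms and derivations. It uses no conjugate bimodules and no reduction to the purely infinite case. Section 4 proves Theorem \ref{main1}, and Section 5 constructs the action in Theorem \ref{main3}.

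\section{Preliminaries}
\subsection{Notation}
Ideals are closed and two-sided. For a C$^*$-algebra $B$, we write $B_1$ for the unit ball, $B_+$ for the positive cone, and $\widetilde B$ for $B+\C1\subset M(B)$. We use $\Pi,\Sigma$ for representations of C$^*$-algebras, and $\Hom_B(\Pi,\Sigma)$ for the space of intertwiners from $\Pi$ to $\Sigma$. If $\Pi$ is irreducible, then $S^*T$ is a scalar for any two such intertwiners $S,T$. The vector state of a unit vector $\eta$ is $\omega_\eta$.

The algebra $\Mloc(B)$ is the C$^*$-inductive limit of the algebras $M(I)$ over the essential ideals $I$ of $B$ (see \cite{AM03}). A faithful irreducible representation of $B$ extends to a faithful representation of $\Mloc(B)$.

The injective envelope $\cI(A)$ is an injective C$^*$-algebra containing $\widetilde A$ unitally, such that any unital completely positive (ucp) map on $\cI(A)$ that is completely isometric on $\widetilde A$ is completely isometric \cite{H79}.

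\subsection{Pure states}
The following is a standard form of excision (cf.\ \cite{AAP86}).

\begin{lemma}\label{peak}
Let $\omega$ be a pure state of a separable C$^*$-algebra $B$, with GNS triple $(\Pi,H,\xi)$. There is a positive contraction $e\in B$ with $\omega(e)=1$ and the following properties.
\begin{itemize}
\item[$(1)$] For every weak$^*$ neighbourhood $O$ of $\omega$, there is $\delta>0$ such that $O$ contains all states $\psi$ with $\psi(e)\geq 1-\delta$.
\item[$(2)$] For every representation $\Sigma$ of $B$, the powers $\Sigma(e)^n$ converge strongly to the projection onto $\Hom_B(\Pi,\Sigma)\xi$.
\end{itemize}
If a hereditary C$^*$-subalgebra $D$ contains a positive contraction $e_0$ with $\omega(e_0)=1$, we can take $e\in D$.
\end{lemma}

\begin{proof}
By Kadison's transitivity theorem, such an $e_0$ exists in $B$, and $\ker\omega=L+L^*$, where $L=\{b;\ \omega(b^*b)=0\}$. Let $h$ be a strictly positive contraction in $L\cap L^*$, and put $e=e_0^{1/2}(1-h)e_0^{1/2}$. Then $\omega(e)=1$. If a state $\psi$ has $\psi(e)=1$, then $\psi(e_0)=1$ and $\psi(h)=0$. Hence $\psi$ vanishes on $L+L^*$, and $\psi=\omega$.

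Now (1) follows from the compactness of the set of positive functionals of norm at most one. For (2), a unit vector is fixed by $\Sigma(e)$ exactly when it induces $\omega$, that is, when it equals $T\xi$ for an isometry $T\in\Hom_B(\Pi,\Sigma)$.
\end{proof}

In this situation we put, for $0<\delta<1$,
\[c_\delta=\delta^{-1}(e-1+\delta)_+,\qquad H_\delta=\overline{\Pi(c_\delta)H}.\]
Then $\|c_\delta\|=1$ and $\xi\in H_\delta$. By (1), the states $\omega_\eta$ with $\eta\in H_\delta$ all lie in a prescribed neighbourhood of $\omega$ once $\delta$ is small.

\subsection{Properly outer correspondences}
A C$^*$-correspondence over $B$ is a right Hilbert $B$-module $X$ with a left action of $B$ by adjointable operators. We impose no other condition.

\begin{definition}
We call $X$ \textit{properly outer} if
\[\inf\{\|cxc\|;\ c\in D_+,\ \|c\|=1\}=0\]
for all $x\in X$ and all non-zero hereditary C$^*$-subalgebras $D\subset B$.
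\end{definition}

This is called aperiodicity in \cite{KM26}. An endomorphism $\rho$ defines the correspondence $X_\rho=B$ with left action $b\cdot x=\rho(b)x$. Taking adjoints shows that $X_\rho$ is properly outer exactly when $\rho$ is so in the sense of \cite{BEK93}, \cite{I24}.

For a representation $(\Pi,H)$ of $B$, let $\Pi_X$ be the induced representation on $H_X=X\otimes_\Pi H$. Each $x\in X$ gives an operator $\xi\mapsto x\otimes\xi$ from $H$ to $H_X$, which we also denote by $x$. We suppress $\Pi$ and $\Pi_X$ when multiplying such operators by elements of $B$.

Let $B$ be separable and prime, and let $\Pi$ be faithful and irreducible. Then $X\subset\B(H,H_X)$ isometrically. For a non-zero ideal $I$, put
\[M_I(X)=\{y\in\B(H,H_X);\ yI\subset X,\ Iy\subset X\}.\]
These spaces increase as $I$ decreases, and they form a directed family. We define $\Mloc(X)$ to be the norm closure of their union. An element $T\in\Mloc(X)$ is \textit{central} if $bT=Tb$ for all $b\in B$.

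The bimodule $\Mloc(X)$ does not depend on $\Pi$. Indeed, $I$ acts non-degenerately on $H$, so $M_I(X)$ is isometrically the space of bounded right module maps $y:I\to X$ such that, for each $b\in I$, the map $i\mapsto by(i)$ has the form $i\mapsto zi$ with $z\in X$. For $X=B$ we recover $M(I)$ and $\Mloc(B)$. If $B$ is simple and unital, then $\Mloc(X)=X$.

\subsection{Quasi-product actions}
We use the following result of Bratteli, Elliott and Kishimoto.

\begin{theorem}[{\cite[Theorem 3.1]{BEK93}}]\label{BEK}
Let $A_0$ be a C$^*$-subalgebra of a separable C$^*$-algebra $A$. Then $A$ has a faithful irreducible representation that is irreducible on $A_0$ if and only if
\[\sup\{\|xby\|;\ b\in A_0,\ \|b\|\leq1\}=\|x\|\|y\|\qquad (x,y\in A).\]
\end{theorem}

By \cite[Theorem 1]{BEK93}, a faithful action $\alpha$ is quasi-product if and only if these conditions hold for $A_0=A^\alpha$. We take this as the definition.

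Haar measure on $G$ is normalized, $\hG$ is a set of representatives of the irreducible unitary representations, and $\lambda_g\in M(A\rtimes_\alpha G)$ are the canonical unitaries. For $\sigma\in\hG$ of dimension $d$, the covariant pair $(a\otimes1,\lambda_g\otimes\sigma(g))$ defines a homomorphism
\[\halpha_\sigma:A\rtimes_\alpha G\to\M_d(A\rtimes_\alpha G),\qquad \halpha_\sigma(f)_{jk}=\sigma_{jk}f\quad (f\in C(G,A)).\]
Let $X_\sigma$ be the module of columns $(A\rtimes_\alpha G)^d$ with left action $\halpha_\sigma$. The representation induced from $\Pi\times U$ by $X_\sigma$ is $(\Pi\otimes1)\times(U\otimes\sigma)$.

\section{Intertwiners in generic representations}
Let $B$ be a separable prime C$^*$-algebra and $X$ a correspondence over $B$. The pure state space $P(B)$ is a Baire space \cite[Proposition 4.3.2]{Pe}. For $\omega\in P(B)$ with GNS triple $(\Pi_\omega,H_\omega,\xi_\omega)$, put
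\[\cL_\omega=\Hom_B(\Pi_\omega,(\Pi_\omega)_X).\]
Our main technical result is the following.

\begin{theorem}\label{generic}
Assume that $X$ is separable. For all $\omega$ in a comeagre subset of $P(B)$, the representation $\Pi_\omega$ is faithful and $\cL_\omega\subset\Mloc(X)$.
\end{theorem}

For $x\in X$, let $f_x(\omega)$ be the norm of the orthogonal projection of $x\xi_\omega$ onto $\cL_\omega\xi_\omega$.

\begin{lemma}\label{usc}
The function $f_x$ is upper semicontinuous on $P(B)$.
\end{lemma}

\begin{proof}
Write $\xi=\xi_\omega$. For an isometry $T\in\cL_\omega$ and $b\in B_+$, we have $\inpr{x\xi}{Tb\xi}=\inpr{bx\xi}{T\xi}$. Therefore
\[f_x(\omega)\leq\|bx\xi\|+\|x\|\,\|\xi-b\xi\|.\]
For $b=e^n$ with $e$ as in Lemma \ref{peak}, the right-hand side converges to $f_x(\omega)$. So $f_x$ is the infimum over $b\in B_+$ of the continuous functions
\[\omega\mapsto\omega(\inpr{bx}{bx})^{1/2}+\|x\|\,\omega((1-b)^2)^{1/2}.\qedhere\]
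\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
Since $B$ is separable, there are countably many non-zero ideals such that every non-zero ideal contains one of them. For a non-zero ideal $I$, the set $\{\omega;\ \omega|_I\neq0\}$ is open. It is dense, because it contains the vector states of a faithful irreducible representation. Thus $\Pi_\omega$ is faithful for a comeagre set of $\omega$.

The continuity points of a semicontinuous function form a comeagre set. Since $X$ is separable and $|f_x-f_{x'}|\leq\|x-x'\|$, the common continuity points of all the $f_x$ also form a comeagre set. Fix $\omega$ in both sets and drop the subscript $\omega$. Let $T\in\cL$ be an isometry and let $\varepsilon>0$. We shall find a non-zero ideal $I$ and $y\in M_I(X)$ with $\|y-T\|\leq7\varepsilon$.

We first approximate $T$ on a subspace. Since $X\xi$ is dense in $H_X$, there is $x\in X$ with $\|x\xi-T\xi\|<\varepsilon$. For a unit vector $\eta\in H$, the GNS triple of $\omega_\eta$ is $(\Pi,H,\eta)$, and hence
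\[\dist(x\eta,\cL\eta)^2=\omega_\eta(\inpr{x}{x})-f_x(\omega_\eta)^2.\]
As a function of the state, the right-hand side is continuous at $\omega$, where it is less than $\varepsilon^2$. By Lemma \ref{peak}, there is $\delta>0$ such that
\[\dist(x\eta,\cL\eta)\leq\varepsilon\|\eta\|\qquad(\eta\in H_\delta).\]
Let $\eta\in H_\delta$ be a unit vector orthogonal to $\xi$. Choose $T_1,T_2\in\cL$ with
\[\|x\eta-T_1\eta\|\leq\varepsilon,\qquad \|x(\xi+\eta)-T_2(\xi+\eta)\|\leq\sqrt2\,\varepsilon.\]
Then
\[\|(T-T_2)\xi+(T_1-T_2)\eta\|\leq(2+\sqrt2)\varepsilon.\]
Because $\cL^*\cL\subset\C$, the two summands are orthogonal and have norms $\|T-T_2\|$ and $\|T_1-T_2\|$. It follows that $\|T-T_1\|\leq\sqrt2(2+\sqrt2)\varepsilon<5\varepsilon$, and so $\|(x-T)\eta\|\leq6\varepsilon$. Together with $\|(x-T)\xi\|<\varepsilon$, this gives
\begin{equation}\label{local}
\|(x-T)|_{H_\delta}\|\leq7\varepsilon.
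\end{equation}

Next we spread this estimate over $H$. Let $I$ be the ideal generated by $c_\delta$. The left ideal $\overline{Bc_\delta}$ is a countably generated Hilbert module over $\overline{c_\delta Bc_\delta}$ whose algebra of compact operators is $I$. By Kasparov's stabilization theorem, there are $b_k\in\overline{c_\delta B}$ with $\sum_kb_k^*b_k=1$ strictly in $M(I)$. The column $(b_k)_k$ is an isometry from $H$ into $H_\delta^{\oplus\infty}$, and a contraction from $H_X$ into $H_X^{\oplus\infty}$. Hence the weakly convergent sum
\[y=\sum_kb_k^*xb_k\]
defines an operator in $\B(H,H_X)$. As $T$ is an intertwiner, $\sum_kb_k^*Tb_k=T$. Thus (\ref{local}) gives $\|y-T\|\leq7\varepsilon$.

Finally, for $i\in I$ and $m\leq n$ we have
\[\Big\|\sum_{k=m}^nb_k^*xb_ki\Big\|\leq\|x\|\,\Big\|\sum_{k=m}^ni^*b_k^*b_ki\Big\|^{1/2},\]
which tends to $0$ as $m\to\infty$. So $yi\in X$. The same estimate on the other side gives $iy\in X$, and therefore $y\in M_I(X)$.
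\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose that $T\in\Mloc(X)$ is a non-zero central vector. Working in a faithful irreducible representation, we may assume that $T$ is an isometry. Choose $y\in M_I(X)$ with $\|T-y\|<1/2$, and positive contractions $c_0,c_1\in I$ with $c_0c_1=c_1\neq0$. Put $x=yc_0\in X$. For every positive $c\in\overline{c_1Bc_1}$ of norm one,
\[\|cxc\|=\|cyc\|\geq\|Tc^2\|-1/2=1/2.\]
Hence $X$ is not properly outer.

Conversely, suppose that $\Mloc(X)$ has no non-zero central vector. Let $x\in X$, let $D$ be a non-zero hereditary C$^*$-subalgebra, and let $\varepsilon>0$. Replacing $X$ by the closed sub-bimodule generated by $x$, we may assume that $X$ is separable. Theorem \ref{generic} gives a faithful irreducible representation $(\Pi,H)$ with $\Hom_B(\Pi,\Pi_X)=0$.

By functional calculus, some positive contraction in $D$ fixes a unit vector $\xi\in H$. Apply Lemma \ref{peak} to $\omega_\xi$, with $e\in D$. By part (2), there is $n$ with $\|e^nx\xi\|<\varepsilon$. By part (1), we can choose $\delta$ with $(1-\delta)^n\geq1/2$ and $\|e^nx|_{H_\delta}\|\leq\varepsilon$. Since $c_\delta=g(e)e^n$ for a continuous function $g$ bounded by $2$, we get
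\[\|c_\delta xc_\delta\|\leq2\|e^nxc_\delta\|\leq2\varepsilon.\]
As $c_\delta\in D_+$ has norm one, $X$ is properly outer.

If $B$ is simple and $\rho$ is non-degenerate, then $\Mloc(X_\rho)=M_B(X_\rho)=M(B)$. Its non-zero central vectors are the non-zero multiples of the isometries $v$ with $vb=\rho(b)v$. This proves the last assertion.
\end{proof}

\section{Proof of Theorem \ref{main1}}
Throughout this section, $B=A\rtimes_\alpha G$. We intend to apply Theorem \ref{generic} to the correspondences $X_\sigma$. Their left action is twisted, so we first check that their local multipliers have entries in $\Mloc(B)$.

Fix $\sigma\in\hG$ of dimension $d$. Multiplication by a matrix coefficient extends from $C(G,A)$ to a bounded map on $B$, since it is an entry of a homomorphism. Therefore
\[(\Theta x)(g)=\sigma(g)^*x(g)\qquad(x\in C(G,A)^d)\]
extends to a bounded invertible map on $B^d$. From
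\[(\halpha_\sigma(f)x)(g)=\int_Gf(h)\alpha_h\big(\sigma(h)x(h^{-1}g)\big)\,dh\]
we obtain $\Theta(\halpha_\sigma(b)x)=b\,\Theta(x)$, where $b\in B$ acts entrywise on the right-hand side. In particular, $\halpha_\sigma$ is injective. Moreover, with $\kappa=\|\Theta\|\|\Theta^{-1}\|$, every essential ideal $I$ of $B$ satisfies
\begin{equation}\label{regular}
\|x\|\leq\kappa\sup_{u\in I_1}\|\halpha_\sigma(u)x\|\qquad(x\in B^d).
\end{equation}

\begin{lemma}\label{ideal}
Assume that $B$ is prime. For every non-zero ideal $I$, there is a non-zero ideal $J\subset I$ such that $J^d$ is contained in the closed span of $\halpha_\sigma(I)B^d$. Consequently, the entries of every element of $\Mloc(X_\sigma)$ belong to $\Mloc(B)$.
\end{lemma}

\begin{proof}
Let $(u_n)$ be an increasing approximate unit of $I$. The elements $r_n=1-\halpha_\sigma(u_n)$ decrease to a projection $q\in\M_d(B^{**})$ with $\halpha_\sigma(I)q=0$. This projection commutes with $a\otimes1$ and $\lambda_g\otimes\sigma(g)$ for $a\in A$ and $g\in G$. Write $\Tr$ for the sum of the diagonal entries. Then $w=\Tr q$ commutes with $A$ and with all $\lambda_g$, so it is central in $B^{**}$. The elements $w_n=\Tr r_n\in\widetilde B$ decrease to $w$.

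Let $m$ be the infimum of the union of the spectra of the $w_n$, so that $w\geq m\geq0$. We claim that $m=0$. Given $\varepsilon>0$, choose $n$ with $(m+\varepsilon-w_n)_+\neq0$, and choose $c\in(m+\varepsilon-w_n)_+B$ of norm one. Then
\begin{equation}\label{sandwich}
m\,c^*c\leq c^*wc\leq c^*w_nc\leq(m+\varepsilon)c^*c.
\end{equation}
Let $x_j\in B^d$ be the column with $j$-th entry $c$ and other entries zero. Since $0\leq r_n-q\leq1$,
\[\|(r_n-q)x_j\|^2\leq\|c^*(w_n-w)c\|\leq\varepsilon.\]
Now $r_nx_j\in B^d$, and $\halpha_\sigma(u)r_nx_j=\halpha_\sigma(u)(r_n-q)x_j$ for $u\in I$. Hence (\ref{regular}) gives $\|r_nx_j\|\leq\kappa\sqrt\varepsilon$. As $q=qr_n$, we obtain
\[m\leq\|c^*wc\|\leq\sum_{j=1}^d\|qx_j\|^2\leq d\kappa^2\varepsilon.\]
This proves the claim.

Take $\varepsilon<1/d$ and $c$ as above. Let $z$ be the spectral projection of $w$ for $(\varepsilon,\infty)$, which is central. By (\ref{sandwich}) we have $zc=0$. Since $q\leq d\,(w\otimes1)$, the projection $q(1-z)$ has norm at most $d\varepsilon<1$, so $q=qz$. The ideal $J=\{b\in I;\ zb=0\}$ is non-zero because $B$ is prime. For $x\in J^d$ we have $qx=0$, and so $\halpha_\sigma(u_n)x\to x$ weakly. The Hahn--Banach theorem gives the first assertion.

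Let $y=(y_j)_j\in M_I(X_\sigma)$. Clearly $y_jJ\subset B$. For $u\in I$ and $x\in B^d$, we have
\[(\halpha_\sigma(u)x)^*y=x^*\big(\halpha_\sigma(u^*)y\big)\in B.\]
The first assertion then gives $Jy_j\subset B$. Thus $y_j\in M(J)$, and the second assertion follows by taking norm limits.
\end{proof}

We shall also use the regular representation. Write $\K=\K(L^2(G))$. We have a non-degenerate inclusion $B\subset A\otimes\K$, in which $a\in A$ acts as the function $j(a):g\mapsto\alpha_{g}^{-1}(a)$ and $\lambda_g$ acts by left translation. Every element of $B$ is fixed by $\beta_g=\alpha_g\otimes\Ad\varrho_g$, where $\varrho$ is the right regular representation. Let $E_\beta=\int_G\beta_g\,dg$.

Since $\alpha$ is faithful, the slices $g\mapsto\varphi(\alpha_g^{-1}(a))$, with $\varphi\in A^*$ and $a\in A$, separate the points of $G$. They therefore generate the maximal abelian algebra $L^\infty(G)$. So, for $t\in\B(L^2(G))$,
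\begin{equation}\label{masa}
1\otimes t\in j(A)'\quad\Longrightarrow\quad t\in L^\infty(G).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main1}]
(1)$\Rightarrow$(2). Let $(\Pi,H)$ be a faithful representation of $A$ that is irreducible on $A^\alpha$. Extend it to a ucp map $\Psi:\cI(A)\to\B(H)$. This map is an $A$-bimodule map, and it is isometric. It sends $\cI(A)\cap(A^\alpha)'$ into $\Pi(A^\alpha)'=\C$, so this relative commutant is trivial.

\medskip
(2)$\Rightarrow$(3). Represent $\cI(A)$ faithfully and unitally on a Hilbert space $K$, and choose a ucp projection $\Phi:\B(K)\to\cI(A)$. Fix an orthonormal basis of $L^2(G)$. The C$^*$-subalgebra $\cD\subset M(B)$ generated by $1$, $A$ and $B$ is contained in $\widetilde A\otimes\B(L^2(G))$. Extend this inclusion to $\Mloc(B)$ by Arveson's theorem, and then apply $\Phi$ to each matrix entry. The result is a ucp map
\[\Psi:\Mloc(B)\to\B(K\otimes L^2(G))\]
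that is the identity on $\cD$, and whose values have all their matrix entries in $\cI(A)$. In particular, $\Psi$ is a $\cD$-bimodule map.

Let $T\in\Mloc(B)\cap A'$. Then $\Psi(T)$ commutes with $j(A)$, which contains $A^\alpha\otimes1$. By (2) its entries are scalars, so $\Psi(T)=1\otimes t$. By (\ref{masa}), $t\in L^\infty(G)$. Put $\mu=\int_Gt(g)\,dg$. For $b\in B$, we have $(1\otimes t)b\in A\otimes\K$ and $E_\beta((1\otimes t)b)=\mu b$.

Given $\varepsilon>0$, choose an essential ideal $I$ of $B$ and $y\in M(I)$ with $\|T-y\|<\varepsilon$. For $u\in I_1$ we have $yu\in B$, and so
\[\|\mu u-yu\|=\|E_\beta((1\otimes t)u-yu)\|\leq\|\Psi((T-y)u)\|\leq\varepsilon.\]
Hence $\|y-\mu\|\leq\varepsilon$ and $\|T-\mu\|\leq2\varepsilon$. Thus $T=\mu$.

\medskip
(3)$\Rightarrow$(4). If $B$ were not prime, an ideal and its annihilator would give a non-trivial central projection in $\Mloc(B)$. So $B$ is prime. Since $\hG$ is countable, Theorem \ref{generic} gives a faithful irreducible representation $\Sigma=\Pi\times U$ of $B$ such that
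\[\Hom_B(\Sigma,\Sigma_{X_\sigma})\subset\Mloc(X_\sigma)\qquad\text{for all }\sigma\in\hG.\]

The group $G$ acts on $\Pi(A)'$ by $\Ad U_g$, with fixed point algebra $\Sigma(B)'=\C$. Suppose that $\Pi(A)'\neq\C$. By the Peter--Weyl theorem, there are a non-trivial $\sigma\in\hG$ and a non-zero column $T=(T_j)_j$ with entries in $\Pi(A)'$ such that
\[(U_g\otimes\sigma(g))T=TU_g\qquad(g\in G).\]
Then $T\in\Hom_B(\Sigma,\Sigma_{X_\sigma})$, so $T_j\in\Mloc(B)$ by Lemma \ref{ideal}. By (3), each $T_j$ is a scalar. Hence $T$ is a non-zero invariant vector for $\sigma$, which is impossible. Therefore $\Pi$ is irreducible.

\medskip
(4)$\Rightarrow$(1). This step belongs to the circle of ideas of \cite{BEK93}; we give a direct argument. Let $H$ be the space of $\Sigma=\Pi\times U$. The extension of $\Sigma$ to $M(B)$ is faithful, and hence so is $\Pi$. We may therefore assume that $G$ is non-trivial.

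We claim that $\Sigma(M(B))$ contains no non-zero compact operator. Otherwise $\Sigma(B)\supset\K(H)$, and every faithful irreducible representation of $B$ is equivalent to $\Sigma$. Take a non-trivial $\sigma\in\hG$. The representation $(\Pi\otimes1)\times(U\otimes\sigma)$ is irreducible, and it is faithful since $\halpha_\sigma$ is injective. A unitary equivalence from $\Sigma$ to it intertwines $\Pi$ and $\Pi\otimes1$, so it has the form $\xi\mapsto\xi\otimes v$. Then $v$ is a non-zero invariant vector for $\sigma$. This contradiction proves the claim.

We now verify the norm condition of Theorem \ref{BEK}. As $\|xby\|=\||x|\,b\,|y^*|\|$, it suffices to consider $x,y\in A_+$ of norm one. Let $\varepsilon>0$. Choose unit vectors $\xi,\eta\in H$ with $\omega_\xi(x)>1-\varepsilon$ and $\omega_\eta(y)>1-\varepsilon$. Let $f\in L^2(G)$ be a unit vector supported in a sufficiently small neighbourhood of the identity. In the regular representation on $H\otimes L^2(G)$, the vectors $\xi\otimes f$ and $\eta\otimes f$ define states $\psi_1,\psi_2$ of $M(B)$ with
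\[\psi_1(x)>1-\varepsilon,\qquad\psi_2(y)>1-\varepsilon,\qquad \psi_1|_{C^*(G)}=\psi_2|_{C^*(G)}.\]
By the claim and Glimm's lemma \cite[Lemma 1.4.11]{BO08}, there are unit vectors $\xi_n,\eta_n\in H$ whose states converge to $\psi_1,\psi_2$ on the C$^*$-algebra generated by $1$, $A$ and $C^*(G)$.

Decompose $H=\bigoplus_\sigma H_\sigma\otimes K_\sigma$ with $U=\bigoplus_\sigma\sigma\otimes1$. Regard the components $\xi_{n,\sigma}$ and $\eta_{n,\sigma}$ as Hilbert--Schmidt operators from $\overline{H_\sigma}$ to $K_\sigma$. The matrix $|\xi_{n,\sigma}|^2$ is the transposed density of $\omega_{\xi_n}$ on the summand $\B(H_\sigma)$ of $C^*(G)$, and similarly for $\eta_n$. So $|\xi_{n,\sigma}|^2$ and $|\eta_{n,\sigma}|^2$ converge to the same matrix $D_\sigma$, and $\sum_\sigma\Tr D_\sigma=1$. Since $\xi_n$ and $\eta_n$ are unit vectors, it follows that
\[\sum_\sigma\big\||\xi_{n,\sigma}|-|\eta_{n,\sigma}|\big\|_2^2\to0.\]
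Let $V_{n,\sigma}$ and $W_{n,\sigma}$ be the partial isometries in the polar decompositions of $\xi_{n,\sigma}$ and $\eta_{n,\sigma}$. Then $S_n=\bigoplus_\sigma1\otimes V_{n,\sigma}W_{n,\sigma}^*$ is a contraction in $U(G)'$, and $\|S_n\eta_n-\xi_n\|\to0$.

By Kaplansky's theorem, $\Pi(A_1)$ is $\sigma$-weakly dense in $\B(H)_1$. Applying the normal expectation $\int_G\Ad U_g\,dg$, we see that $\Pi((A^\alpha)_1)$ is $\sigma$-weakly dense in the unit ball of $U(G)'$. Thus, for large $n$, there is $b\in(A^\alpha)_1$ with $|\inpr{\Pi(b)\eta_n}{\xi_n}|>1-\varepsilon$. For large $n$ we also have $\|\Pi(x)\xi_n-\xi_n\|<\sqrt\varepsilon$ and $\|\Pi(y)\eta_n-\eta_n\|<\sqrt\varepsilon$. Therefore $\|xby\|\geq1-\varepsilon-2\sqrt\varepsilon$, as required.
\end{proof}

We recover \cite[Theorem 1.1]{I24} as follows.

\begin{cor}\label{Izumi}
If $\alpha$ is faithful and minimal, then $M(A\rtimes_\alpha G)\cap A'=\C$. If in addition $A^\alpha$ is simple, then $\alpha$ is quasi-product.
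\end{cor}

\begin{proof}
Let $T\in M(B)\cap A'\subset M(A\otimes\K)$. Its matrix entries lie in $M(A)\cap(A^\alpha)'=\C$. By (\ref{masa}), $T=1\otimes t$ with $t\in L^\infty(G)$. Since $T$ is fixed by $\beta$, the function $t$ is constant.

If $A^\alpha$ is simple, then $B$ is simple by \cite[Proposition A]{Mu24}. Hence $\Mloc(B)=M(B)$, and Theorem \ref{main1} applies.
\end{proof}

\section{Proof of Theorem \ref{main3}}
We start from an ergodic action of an iterated wreath product on qubits placed at the vertices of a tree. We then twist it by gates between neighbouring levels. The twisting leaves a non-trivial relative commutant in a corner, but none in the whole algebra.

\subsection{The action}
Let $P=(\Z/2\Z)^2$, with basis $p_1,p_2$. Let $u_p\in\M_2(\C)$, $p\in P$, be the self-adjoint Pauli unitaries, with $u_0=1$. They satisfy $u_pu_q=[p,q]u_qu_p$, where $[\,\cdot\,,\cdot\,]$ is a non-degenerate $\{\pm1\}$-valued bicharacter with $[p_1,p_2]=-1$.

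Consider the rooted tree of finite words over $P$, whose $n$-th level is $P^n$. Let $G$ be the group of automorphisms $g$ of this tree for which there are labels $g_v\in P$ with
\[g(vp)=g(v)(p+g_v)\qquad\text{for all vertices $v$ and all $p\in P$.}\]
The labels can be prescribed arbitrarily, and $(gh)_v=g_{h(v)}+h_v$. The group $G$ is profinite and second countable.

For $n\geq0$, put $W_n=\bigotimes_{v\in P^n}\C^2$, and write $u_p(v)$ for $u_p$ acting on the factor at $v$. A \textit{Pauli string} is a finite product of such operators at distinct vertices. Let $W_n(g)$ be the unitary that first applies $\prod_{v\in P^n}u_{g_v}(v)$ and then moves the factor at $v$ to $g(v)$. Then
\begin{equation}\label{Pauli}
W_n(g)u_q(v)W_n(g)^*=[g_v,q]\,u_q(g(v)),
\end{equation}
so $W_n$ is a projective representation of $G$.

The projective representation $V_m=W_0\otimes\cdots\otimes W_m$ is irreducible. Indeed, the group elements whose labels vanish off level $m$ act as all the Pauli strings on $W_m$, and trivially on the other factors. So the commutant of $V_m$ is that of $V_{m-1}$, and we can use induction.

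For $s\in\{1,2\}$, let $s'=3-s$ and put
\[E^s_\pm(v)=\frac{1\pm u_{p_s}(v)}2,\qquad Q^s_\pm(v)=\prod_{p:\,[p_s,p]=\pm1}u_{p_{s'}}(vp).\]
Define self-adjoint unitaries on $W_n\otimes W_{n+1}$ by $Z_n^0=1$ and
\[Z_n^s=\prod_{v\in P^n}\big(E^s_+(v)Q^s_+(v)+E^s_-(v)Q^s_-(v)\big)\qquad(s=1,2).\]

Let $\epsilon=[g_v,p_s]$. By (\ref{Pauli}), conjugation by $W_n(g)\otimes W_{n+1}(g)$ sends $E^s_\pm(v)$ to $E^s_{\pm\epsilon}(g(v))$, and it sends $Q^s_\pm(v)$ to $Q^s_{\pm\epsilon}(g(v))$ up to a sign. It therefore sends $Z_n^s$ to $D(g)Z_n^s$, where $D(g)$ is a product of unitaries of the form $\pm E^s_+(v)\pm E^s_-(v)$. The unitary $D(g)$ acts only on $W_n$ and commutes with $Z_n^s$. Putting $W_n^s(g)=D(g)W_n(g)$ and $W_n^0=W_n$, we get
\begin{equation}\label{gate}
Z_n^s\big(W_n(g)\otimes W_{n+1}(g)\big)Z_n^s=W_n^s(g)\otimes W_{n+1}(g).
\end{equation}
Hence $W_n^0,W_n^1,W_n^2$ are projective representations with the same multiplier. Each depends on only finitely many labels. Define
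\[A=\bigotimes_{n\geq0}\big(\M_3(\C)\otimes\B(W_n)\big),\qquad \alpha_g=\bigotimes_{n\geq0}\Ad\big(W_n^0(g)\oplus W_n^1(g)\oplus W_n^2(g)\big).\]
This action is faithful: if $n$ is the first level where $g$ has a non-zero label, then $W_n(g)$ is a non-trivial Pauli string.

We write $A=\M_{3^\infty}\otimes N$ with $N=\bigotimes_n\B(W_n)$. Let $A_m$ be the product of the factors of $A$ with $n\leq m$. Then $A^\alpha$ is the closure of $\bigcup_mA_m^\alpha$. Let $e_{\mathbf s,\mathbf t}$, for $\mathbf s,\mathbf t\in\{0,1,2\}^{m+1}$, be the matrix units of $\M_3(\C)^{\otimes(m+1)}$. For $\mathbf s=(s_0,\ldots,s_m)$, put
\[R_{\mathbf s}=W_0^{s_0}\otimes\cdots\otimes W_m^{s_m},\qquad Z_{\mathbf s}=Z_m^{s_m}\cdots Z_1^{s_1}Z_0^{s_0}\in\B(V_{m+1}).\]
Then $A_m^\alpha$ is the commutant of $\bigoplus_{\mathbf s}R_{\mathbf s}$. Repeated use of (\ref{gate}) gives
\begin{equation}\label{circuit}
Z_{\mathbf s}V_{m+1}(g)Z_{\mathbf s}^*=R_{\mathbf s}(g)\otimes W_{m+1}(g).
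\end{equation}
Consequently each $R_{\mathbf s}$ is irreducible, and
\begin{equation}\label{link}
b_{\mathbf s}:=e_{\mathbf s0,\,0^{m+2}}\otimes Z_{\mathbf s}\in A_{m+1}^\alpha.
\end{equation}
Here $\mathbf s0$ is $\mathbf s$ followed by $0$, and $0^k$ is the word of $k$ zeros.

\subsection{The fixed point algebra}
Theorem \ref{main3} follows from the next three lemmas.

\begin{lemma}
The algebra $A^\alpha$ is prime.
\end{lemma}

\begin{proof}
A non-zero ideal of $A^\alpha$ has non-zero intersection with some $A_m^\alpha$. The $e_{\mathbf s,\mathbf s}$ are minimal projections of $A_m^\alpha$ with sum $1$, so the ideal contains one of them. It then contains $b_{\mathbf s}b_{\mathbf s}^*\leq e_{\mathbf s,\mathbf s}$, and hence $b_{\mathbf s}^*b_{\mathbf s}$. So it contains $e_{0^k,0^k}$ for all large $k$. Any two non-zero ideals therefore have non-zero intersection.
\end{proof}

\begin{lemma}\label{corner}
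There are non-zero projections $x,y\in A$ with $xA^\alpha y=\{0\}$. In particular, $\alpha$ is not quasi-product.
\end{lemma}

\begin{proof}
Let $e=e_{0,0}\in A_0^\alpha$. The algebra $eA_m^\alpha e$ is spanned by elements $e_{\mathbf s,\mathbf t}\otimes S$, where $s_0=t_0=0$ and $S$ intertwines $R_{\mathbf t}$ with $R_{\mathbf s}$. By (\ref{circuit}) and the irreducibility of $V_{m+1}$, the operator $S\otimes1$ is a multiple of $Z_{\mathbf s}Z_{\mathbf t}^*$. Since $s_0=t_0=0$, this unitary commutes with $\B(W_0)$. Thus $eA^\alpha e$ commutes with $\B(W_0)\subset N$. Take $x=eE^1_+(\emptyset)$ and $y=eE^1_-(\emptyset)$, where $\emptyset$ is the root. The last statement follows from Theorem \ref{BEK}.
\end{proof}

\begin{lemma}
We have $A\cap(A^\alpha)'=\C$.
\end{lemma}

\begin{proof}
Let $z\in A\cap(A^\alpha)'$. The projections $e_{\mathbf s,\mathbf s}$ generate the diagonal $C(\Omega)\subset\M_{3^\infty}$, where $\Omega$ is the space of infinite sequences in $\{0,1,2\}$. Since $z$ commutes with them, it lies in $C(\Omega)\otimes N$. We regard it as a continuous function $\Omega\to N$. Commutation with the elements (\ref{link}) gives
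\begin{equation}\label{transport}
z(\mathbf s0^\infty)=Z_{\mathbf s}\,z(0^\infty)\,Z_{\mathbf s}^*.
\end{equation}
The points $\mathbf s0^\infty$ are dense in $\Omega$, so it suffices to show that $z(0^\infty)$ is a scalar. The Pauli strings form an orthonormal basis for the trace $\tau$ of $N$. We must therefore show that $\tau(wz(0^\infty))=0$ for every Pauli string $w\neq1$.

Let $w'$ be a Pauli string supported on the levels up to $k$, and let $s\in\{1,2\}$. A letter at $v\in P^k$ either commutes with $E^s_\pm(v)$ or interchanges these two projections. It follows that
\begin{equation}\label{spread}
Z_k^sw'Z_k^s=w'\prod_v\prod_{p\in P}u_{p_{s'}}(vp),
\end{equation}
where $v$ runs over the vertices of level $k$ at which the letter of $w'$ anticommutes with $u_{p_s}$.

Let $n$ be the last level on which $w$ is non-trivial. Choose $s\in\{1,2\}$ such that some letter of $w$ on level $n$ anticommutes with $u_{p_s}$. For $m\geq n$, let $\mathbf s_m$ be the word of length $m+1$ consisting of $n$ zeros followed by copies of $s$. Since $u_{p_{s'}}$ anticommutes with $u_{p_s}$, induction using (\ref{spread}) shows that $w_m=Z_{\mathbf s_m}wZ_{\mathbf s_m}^*$ is a Pauli string whose last non-trivial level is $m+1$. So the sequence $(w_m)$ is orthonormal. The points $\mathbf s_m0^\infty$ converge in $\Omega$, and hence $z(\mathbf s_m0^\infty)$ converges in norm. By (\ref{transport}),
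\[\tau(wz(0^\infty))=\tau\big(w_m\,z(\mathbf s_m0^\infty)\big)\to0\qquad(m\to\infty).\qedhere\]
\end{proof}

\begin{remark}
For this action, $\Mloc(A)\cap(A^\alpha)'=\C$, and $M(A\rtimes_\alpha G)\cap A'=\C$ by Corollary \ref{Izumi}. So in Theorem \ref{main1} one can replace neither $\cI(A)$ by $\Mloc(A)$, nor $\Mloc(A\rtimes_\alpha G)$ by $M(A\rtimes_\alpha G)$, even for simple $A$ and prime $A^\alpha$.

Two questions are not settled here. We do not know whether an action as in Theorem \ref{main3} exists for a compact Lie group. We also do not know whether, for every compact group, the condition that $xA^\alpha y\neq\{0\}$ for all non-zero $x,y\in A$ can be added to the list in Theorem \ref{main1}. By Lemma \ref{corner}, this condition fails in our example.
\end{remark}

\end{document}
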